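\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
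\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Fields of Rationality of Cusp Forms via $K$-Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Binder's theorem that, for a fixed totally real field, weight, and character, the Hilbert cusp forms whose field of rationality has bounded degree have density zero as the level grows. We add two inputs to Serre's argument for levels prime to a fixed prime. First, the ramified local representations of bounded degree are counted by a small representation of the maximal compact subgroup. Second, the multiplicity of a $K$-type in the space of cusp forms is at most a constant times its dimension. We need no equidistribution theorem, Plancherel measure, or classification for ramified representations.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of a normalized cuspidal Hecke eigenform $f$ generate a field $\QQ(f)$, called its field of rationality. Serre showed in \cite{Ser97} that this field is usually large:

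\begin{thm}[Serre]\label{thm:serre}
Fix an even weight, a prime $p$, and $A\geq 1$. Among the eigenforms on $\Gamma_0(N)$, those with $[\QQ(f):\QQ]\leq A$ form a proportion that tends to $0$ as $N\to\infty$ through integers prime to $p$.
\end{thm}

The reason is that the eigenvalues of $T_p$ on these forms lie in a finite set, while the limiting distribution of all the eigenvalues has no atoms. Serre asked whether the condition $p\nmid N$ could be dropped. Binder \cite{Bin17} proved that it can, over every totally real field.

Let $F$ be totally real of degree $n$. As in \cite{Bin17}, a weight is a tuple $k=(k_1,\ldots,k_n)$ of integers $k_i\geq2$. A Hecke character $\chi$ \emph{occurs in weight $k$} if its component at the $i$-th real place is $\operatorname{sgn}^{k_i}$ for all $i$. Write $B_k(\Gamma_1(\nn),\chi)$ for the standard basis of eigenforms of $S_k(\Gamma_1(\nn),\chi)$, made up of the newforms of level dividing $\nn$ and their shifts. The subscript $\leq A$ selects the forms with $[\QQ(f):\QQ]\leq A$. We give a new proof of the following.

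\begin{thm}[Main Theorem; Binder]\label{thm:main}
Fix $F$, a weight $k$, a character $\chi$ of conductor $\ff$ occurring in weight $k$, and $A\geq1$. For every sequence of ideals $\nn_\lambda$ divisible by $\ff$ with $N(\nn_\lambda)\to\infty$,
$$\lim_{\lambda\to\infty}\frac{\#B_k(\Gamma_1(\nn_\lambda),\chi)_{\leq A}}{\#B_k(\Gamma_1(\nn_\lambda),\chi)}=0.$$
\end{thm}

The substantial case is $k_1\equiv\cdots\equiv k_n \pmod 2$, which is the one treated in \cite[\S10]{Bin17}. For the other weights the numerator is zero, as expected there; we check this in the appendix.

Our key intermediate result is local and elementary. For a representation $\pi$ of $\GL_2(F_\pp)$, the dimension of $\pi^{K_0(\pp^r)}$ is the dimension of the space of homomorphisms into $\pi$ from the permutation representation of $K_\pp=\GL_2(\oo_\pp)$ on $K_\pp/K_0(\pp^r)$. For ramified $\pi$ of bounded degree, a smaller representation suffices.

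\begin{prop}[Proposition \ref{prop:local}]\label{prop:intro}
Let $\pp$ have norm $q$ and residue characteristic sufficiently large in terms of $A$. For each $r\geq0$ there is a representation $\tau_r$ of $K_\pp$, of dimension at most $\frac{q}{q+1}[K_\pp:K_0(\pp^r)]$, such that
$$\dim\pi^{K_0(\pp^r)}\leq\dim\Hom_{K_\pp}(\tau_r,\pi)$$
for every ramified $\pi$ of degree at most $A$ with unramified central character.
\end{prop}

Now fix a finite set $S$ of large primes. The forms of bounded degree that are unramified at some prime of $S$ are negligible, by Serre's argument. For the others we use Proposition \ref{prop:intro} at all primes of $S$ at once. Since the multiplicity of a $K$-type in the cusp forms is at most a constant times its dimension, these forms make up a proportion $O\bigl(\prod_{\pp\in S}\frac{N(\pp)}{N(\pp)+1}\bigr)$, with a constant independent of $S$. The product can be made arbitrarily small.

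The closest earlier works, and what we take from them, are as follows.
\begin{itemize}
\item Binder \cite{Bin17} proves a Plancherel equidistribution theorem with fixed central character. He uses the trace formula, orbital integrals computed on the Bruhat--Tits tree, Harish-Chandra's Plancherel theorem, and Sauvageot's density theorem. He then classifies the tempered representations, computes their Plancherel measures, and splits the levels into $4^{\#S}$ subsequences. Three ideas below come from his proof: using many large primes together with the divergence of $\sum N(\pp)^{-1}$, excluding conductor exponents above $2$, and counting roots of unity of bounded degree at exponent $2$.
\item That deep ramification forces real cyclotomic subfields of $\QQ(f)$ goes back to Saito \cite{Sai80} and Brumer \cite{Bru95}; see also \cite{ST14}, \cite[\S3]{Bin17} and \cite{Mar23}. Our proof of Lemma \ref{lem:local} is closest in spirit to Saito's, which uses explicit operators on cusp forms. The representation of a compact group generated by a translate of the new vector also appears in the work of Loeffler and Weinstein \cite{LW12}.
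\item Weinstein \cite{Wei09} counts Hilbert modular forms by their $K$-types, far more precisely than we need to. Finis and Lapid \cite{FL13} prove bounds like Lemma \ref{lem:orbital} for general groups.
\item Lemma \ref{lem:serre} is Serre's argument. Its quantitative refinements over $\QQ$, such as \cite{MS09} and \cite{SZ22}, rely on small primes not dividing the level.
\end{itemize}

The main argument quotes only the general shape of the trace formula for $\GL_2$, the standard facts on newforms in Section \ref{sec:prelim}, the character table of $\PGL_2(\FF_q)$, and Kesten's formula for closed walks on a regular tree.

Section \ref{sec:local} contains the local result. In Section \ref{sec:trace} we derive the global estimates from the trace formula, and in Section \ref{sec:main} we prove the Main Theorem. The appendix (Section \ref{sec:mixed}) deals with weights of mixed parity.

\subsection{Notation and Conventions}
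\begin{itemize}
\item $F$, $k$, $\chi$ and $A$ are fixed, and $k_0=\max k_i$. We write $\oo$ for the integers of $F$, $\AAA^\infty$ for its finite ad\`eles, and $h^+$ for its narrow class number. A \emph{level} is a nonzero ideal divisible by $\ff$.
\item $G=\GL_2(\AAA^\infty)$, $Z$ is its center, and $K=\prod_\pp K_\pp=\GL_2(\widehat\oo)$. The subgroups $K_0(\nn)$ and $K_1(\nn)$ consist of the elements with bottom row congruent to $(0,*)$ and $(0,1)$ modulo $\nn$, respectively. We use the same symbols for their local factors.
\item $\psi(\nn)=[K:K_0(\nn)]=\#\PP^1(\oo/\nn)$. This function is multiplicative, and $\psi(\pp^r)=q^{r-1}(q+1)$ for $r\geq1$.
\item A prime $\pp$ has norm $q$, residue characteristic $p$, and uniformizer $\varpi$.
\item A \emph{local representation} is an infinite-dimensional irreducible admissible representation of $\GL_2(F_\pp)$. It is \emph{ramified} if it has no nonzero $K_\pp$-fixed vector. The letters $\rho$ and $\tau$ denote finite-dimensional smooth representations of compact groups.
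\end{itemize}

\section{Preliminaries on Fields of Rationality}\label{sec:prelim}

Let $\Pi$ be the set of cuspidal automorphic representations of $\GL_2$ over $F$ with central character $\chi$ whose archimedean component is the discrete series of weight $k$. Put $V=\bigoplus_{\pi\in\Pi}\pi^\infty$, so that $S_k(\Gamma_1(\nn),\chi)=V^{K_1(\nn)}$. The elements of $\Pi$ correspond to newforms $f$, with coefficients normalized by
$$L(s,\pi_f)=\sum_\mm a_\mm(f)N(\mm)^{-s-(k_0-1)/2}.$$
The field $\QQ(f)$ is generated by the $a_\mm(f)$. Let $\Pi_{\leq A}$ consist of the $\pi_f$ with $[\QQ(f):\QQ]\leq A$. The numerator in the Main Theorem is then
\begin{equation}\label{eq:b}
b(\nn)=\sum_{\pi\in\Pi_{\leq A}}\dim(\pi^\infty)^{K_1(\nn)}.
\end{equation}
We write $\chi_\nn$ for the character of $ZK_0(\nn)=ZK_1(\nn)$ that equals $\chi$ on $Z$ and is trivial on $K_1(\nn)$. The $K_1(\nn)$-fixed vectors of $V$ are those on which $K_0(\nn)$ acts by $\chi_\nn$.

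\begin{defn}
A local representation $\pi$ has \emph{degree at most $A$} if there is a field $E\subset\CC$ with $[E:\QQ]\leq A$ such that ${}^\sigma\pi\cong\pi$ for all $\sigma\in\Aut(\CC/E)$.
\end{defn}

We use three standard facts. In the last two, the $k_i$ have the same parity.
\begin{enumerate}
\item[(N1)] A local representation $\pi$ has a conductor exponent $c(\pi)\geq0$ such that $\dim\pi^{K_1(\pp^r)}=\max(0,r+1-c(\pi))$ for all $r\geq 0$ \cite{Cas73}. If the central character is unramified, $K_1$ may be replaced by $K_0$.
\item[(N2)] For a newform $f$ and $\sigma\in\Aut(\CC)$, the numbers $\sigma(a_\mm(f))$ are the coefficients of a newform $f^\sigma$ of the same level, whose weight is a permutation of $k$. At every finite place,
$${}^\sigma(\pi_f\otimes|\det|^{k_0/2})\cong\pi_{f^\sigma}\otimes|\det|^{k_0/2}.$$
See \cite[\S2]{Shi78} and \cite[Theorem 1.4]{RT11}. In particular, if $\pi\in\Pi_{\leq A}$, then each $\pi_\pp\otimes|\det|^{k_0/2}$ has degree at most $A$.
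\item[(N3)] For $\pp$ prime to the level, $a_\pp(f)$ is an algebraic integer. See \cite[Proposition 2.2]{Shi78} for parallel weight, and \cite[\S4]{Hid88} or \cite[Theorem 1.1]{SS24} in general.
\end{enumerate}

\section{$K$-Types of Local Representations of Bounded Degree}\label{sec:local}

In this section we work at a single prime $\pp$. Let $R$ be the set of irreducible representations of $\PGL_2(\FF_q)$ whose character values generate a field of degree at most $A$. We regard them as representations of $K_\pp$. One of them is the Steinberg representation $\St$, of dimension $q$, defined by $\Ind_{K_0(\pp)}^{K_\pp}1=1\oplus\St$.

\begin{lem}\label{lem:finite}
For odd $q$, the set $R$ has at most $M$ elements, where $M$ depends only on $A$. Each has dimension at most $q+1$.
\end{lem}

\begin{proof}
We read this off the character table \cite[\S5.2]{FH91}. Four irreducible representations have dimension $1$ or $q$. Each of the others has dimension $q\pm1$ and is determined by a character $\theta$ of a cyclic torus of order $q\mp1$. Its trace at a fixed generator $t$ of that torus is $\pm(\theta(t)+\theta(t)^{-1})$. If it lies in $R$, then $\theta(t)$ is one of the finitely many roots of unity of degree at most $2A$.
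\end{proof}

\begin{lem}\label{lem:local}
Let $p>2A+1$, and let $\pi$ be a ramified local representation of degree at most $A$ with unramified central character. Then $\pi|_{K_\pp}$ contains a member of $R$. If $c(\pi)=1$, it contains $\St$.
\end{lem}

\begin{proof}
Put $m=c(\pi)$. If $m=1$, then $\pi$ has a vector fixed by $K_0(\pp)$ and none fixed by $K_\pp$, so it contains $\St$ by Frobenius reciprocity.

Let $m\geq2$. For $i,j\geq0$ put
$$K(i,j)=\left\{\smallmat abcd\in K_\pp:\ b\in\pp^i,\ c\in\pp^j\right\},$$
which is conjugate to $K_0(\pp^{i+j})$ by $\smallmat{\varpi^i}001$. By (N1), the group $H=K(1,m-1)$ has a one-dimensional fixed space $\CC v$ in $\pi$, while $K(0,m-1)$ and $K(1,m-2)$ fix no nonzero vector.

Let $\rho$ be the representation of $J=K(0,m-2)$ generated by $v$. The projection of $v$ to each irreducible summand of $\rho$ is nonzero and $H$-fixed, so $\rho$ is irreducible. It is the only constituent of $\pi|_J$ with an $H$-fixed vector. Hence, for a field $E$ of degree at most $A$,
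\begin{equation}\label{eq:rho}
{}^\sigma\rho\cong\rho\qquad\text{for all }\sigma\in\Aut(\CC/E).
\end{equation}
Note also that a normal subgroup of $J$ contained in $H$ acts trivially on $\rho$.

If $m=2$, then $J=K_\pp$, and $H$ contains the kernel of $K_\pp\to\PGL_2(\FF_q)$. So $\rho\in R$ by \eqref{eq:rho}.

It remains to rule out $m\geq3$. In this case $J=DU$, where $D$ is the diagonal subgroup of $K_\pp$ and $U$ is the normal subgroup of $J$ defined by $a\equiv d\equiv1\pmod\pp$. The map
$$\phi:U\to\FF_q^2,\qquad\smallmat abcd\mapsto(b,\ c/\varpi^{m-2})\bmod\pp$$
is a surjective homomorphism, and conjugation by $D$ induces the maps $(x,y)\mapsto(sx,s^{-1}y)$ with $s\in\FF_q^\times$. The kernel of $\phi$ is normal in $J$ and lies in $H$. So $\rho|_U$ is a sum of characters
$$(x,y)\mapsto\zeta_p^{\Tr_{\FF_q/\FF_p}(\alpha x+\beta y)},\qquad \alpha,\beta\in\FF_q,$$
where $\zeta_p=e^{2\pi i/p}$. As $\rho$ is irreducible, the pairs that occur form a single $D$-orbit $\{(s\alpha,s^{-1}\beta)\}$.

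If $\alpha=0$, then $v$ is fixed by $D\,\phi^{-1}(\FF_q\times0)=K(0,m-1)$. If $\beta=0$, it is likewise fixed by $K(1,m-2)$. Both are impossible, so $\alpha\beta$ is a nonzero invariant of $\rho$. If $\sigma(\zeta_p)=\zeta_p^t$, the invariant of ${}^\sigma\rho$ is $t^2\alpha\beta$. By \eqref{eq:rho}, every $\sigma$ fixing $E$ has $t\equiv\pm1\pmod p$. Thus $\zeta_p+\zeta_p^{-1}\in E$ and $(p-1)/2\leq A$, a contradiction.
\end{proof}

\begin{prop}\label{prop:local}
Let $p>\max(2A+1,4M)$ and $r\geq0$. There is a representation $\tau_r$ of $K_\pp$ with $\dim\tau_r\leq\frac q{q+1}\psi(\pp^r)$ such that
$$\dim\pi^{K_0(\pp^r)}\leq\dim\Hom_{K_\pp}(\tau_r,\pi)$$
for every $\pi$ as in Lemma \ref{lem:local}.
\end{prop}

\begin{proof}
Take
$$\tau_0=0,\qquad\tau_1=\St,\qquad\tau_r=\bigoplus_{\rho\in R}\rho^{\oplus r}\quad(r\geq2).$$
By (N1), $\dim\pi^{K_0(\pp^r)}$ is at most $r$, and is zero unless $c(\pi)\leq r$. So the inequality follows from Lemma \ref{lem:local}. For $r\geq1$ the required bound on the dimension is $q^r$. It holds for $r=1$, and for $r\geq2$ Lemma \ref{lem:finite} gives $\dim\tau_r\leq rM(q+1)\leq rq^2/2\leq q^r$.
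\end{proof}

\section{The Trace Formula and Multiplicity Bounds}\label{sec:trace}

We return to the global setting. Nothing in this section depends on the parity of the weight.

\subsection{The Trace Formula}
Let $\HH$ be the algebra of locally constant functions $h$ on $G$ that are compactly supported modulo $Z$ and satisfy $h(zg)=\chi(z)^{-1}h(g)$. It acts on $V$ by integration over $G/Z$, where $ZK/Z$ has volume $1$.

If $k=(2,\ldots,2)$, let $W$ be the sum of the characters $\eta\circ\det$ of $G$, over Hecke characters $\eta$ with $\eta^2=\chi$. Otherwise let $W=0$. A character of $\widehat\oo^\times$ has at most $h^+$ extensions to a Hecke character of finite order, so each character of $K$ occurs in $W$ at most $h^+$ times. Since $\det K_1(\nn)=\widehat\oo^\times$, we also have $W^{K_1(\nn)}=W^K$.

By an \emph{orbital measure} we mean either an invariant measure $\nu_\gamma$ on the $G$-conjugacy class of a noncentral semisimple element $\gamma\in\GL_2(F)$, or the measure $\nu_u$ given by
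$$\int h\,d\nu_u=\int_K\int_{\AAA^\infty}h\left(x^{-1}\smallmat1y01x\right)dy\,dx.$$
These measures are positive, invariant under conjugation by $K$, and finite on sets that are compact modulo $Z$.

\begin{thm}[Trace formula; \cite{GJ79}, \cite{Art89}]\label{thm:trace}
There is a constant $\kappa>0$ with the following property. For each $\Omega\subset G$ that is compact modulo $Z$, there is a finite linear combination $\nu$ of orbital measures such that
$$\tr(h\mid V)+(-1)^n\tr(h\mid W)=\kappa\,h(1)+\int h\,d\nu$$
for all $h\in\HH$ supported in $\Omega$.
\end{thm}

This is the usual formula with a pseudo-coefficient of the discrete series \cite{CD90} at each real place. Such a function is compactly supported modulo the center, is positive at $1$, and has vanishing hyperbolic orbital integrals. Its trace is $1$ on the discrete series of weight $k_i$, is $-1$ on the two one-dimensional representations if $k_i=2$, and is $0$ on all other irreducible unitary representations with the given central character.

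For $F\neq\QQ$ there are at least two real places, and the statement is the simple trace formula \cite[Theorem 7.21]{GJ79}. For $F=\QQ$ it is the Eichler--Selberg formula, in the ad\`elic form given by \cite[Theorem 6.1]{Art89} for $\GL_2$. There the terms from the diagonal torus are multiples of $\nu_\gamma$ for noncentral $\gamma$ and of $\nu_u$ for central $\gamma$. (To match Arthur's conventions, twist $h$ by a power of $|\det|$ and cut it off to the set where $|\det|^{-1}$ is a squarefree integer. This set is a conjugation-invariant fundamental domain for $\QQ_{>0}$.)

\begin{prop}\label{prop:types}
There is a constant $C$, depending only on $F$, $k$ and $\chi$, such that $\dim\Hom_K(\tau,V)\leq C\dim\tau$ for every representation $\tau$ of $K$.
\end{prop}

\begin{proof}
We may assume that $\tau$ is irreducible and occurs in $V$. Extend it to $ZK$ by letting $Z$ act through $\chi$. Let $h$ equal $\overline{\tr\tau}$ on $ZK$ and $0$ elsewhere. Then $\tr(h\mid V)=\dim\Hom_K(\tau,V)$, while $0\leq\tr(h\mid W)\leq h^+$ and $|h|\leq\dim\tau$. By Theorem \ref{thm:trace} with $\Omega=ZK$, we can take $C=h^++\kappa+|\nu|(ZK)$.
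\end{proof}

\subsection{A Bound on Orbital Measures}

\begin{lem}\label{lem:orbital}
Fix an orbital measure $\nu$ and a set $\Omega=ZK\Omega K$ that is compact modulo $Z$. For a prime power $\qq^r$, let $\Omega(\qq^r)$ be the set of $g\in\Omega$ with $g_\qq\in F_\qq^\times K_0(\qq^r)$. Then $\nu(\Omega(\qq^r))=O(N(\qq^r)^{-1/2})$, uniformly in $\qq$ and $r\geq1$.
\end{lem}

\begin{proof}
Put $Q=N(\qq)$ and $\Omega'=\{g\in\Omega:g_\qq\in F_\qq^\times K_\qq\}$. For $g\in\Omega'$, scale $g_\qq$ to lie in $K_\qq$. Let $P(g)$ be the proportion of points of $\PP^1(\oo/\qq^r)$ that it fixes, and let $e=e(g)\leq\infty$ be maximal such that it is scalar modulo $\qq^e$. We claim that
$$P(g)\leq2Q^{(e-r)/2}.$$
We may assume that $e<r$ and that there is a fixed point. After conjugation, $g_\qq\equiv\smallmat ab0d\pmod{\qq^r}$. A point $(x:y)$ is then fixed exactly when
$$y\bigl((a-d)x+by\bigr)\equiv0\pmod{\qq^r}.$$
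The coefficients $a-d$ and $b$ generate $\qq^e$. So at each fixed point, one of two given primitive linear forms vanishes modulo $\qq^i$, where $i=\lceil(r-e)/2\rceil$. Each form does so on a proportion $1/\psi(\qq^i)\leq Q^{-i}$ of the points, which proves the claim.

Averaging over conjugation by $K_\qq$ now gives
$$\nu(\Omega(\qq^r))=\int_{\Omega'}P\,d\nu\leq2Q^{-r/2}\int_{\Omega'}Q^{e(g)/2}\,d\nu(g).$$
If $\nu=\nu_\gamma$, then $2e(g)$ is at most the $\qq$-adic valuation of the fixed nonzero number $(\tr\gamma)^2/\det\gamma-4$. So the last integrand is bounded in terms of $\gamma$. If $\nu=\nu_u$, the integrand is $|y|_\qq^{-1/2}$, whose mean over $y_\qq\in\oo_\qq$ is $1+Q^{-1/2}$. So the last integral is at most $2\nu(\Omega)$.
\end{proof}

\subsection{Traces of Hecke Operators}
For $\pp\nmid\ff$, choose an unramified character $\mu$ of $F_\pp^\times$ with $\mu^2=\chi_\pp$. Let $T$ be the function on $\GL_2(F_\pp)$ equal to $\mu(\det g)^{-1}$ on $F_\pp^\times K_\pp\smallmat\varpi001K_\pp$ and to $0$ elsewhere. Up to the twist by $\mu$, this is the adjacency operator of the $(q+1)$-regular tree. So the value $w_j$ of the convolution power $T^j$ at $1$ is the number of closed walks of length $j$ from a vertex. On forms of level prime to $\pp$, the operator $T$ is self-adjoint of norm at most $q+1$. Its eigenvalue on a newform $f$ and its shifts is
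\begin{equation}\label{eq:eigen}
\mu(\varpi)^{-1}q^{1-k_0/2}a_\pp(f).
\end{equation}

\begin{prop}\label{prop:moments}
As $N(\nn)\to\infty$ through levels,
\begin{enumerate}
\item[(i)] $\dim V^{K_1(\nn)}=(\kappa+o(1))\psi(\nn)$;
\item[(ii)] $\tr(T^j\mid V^{K_1(\nn)})=(\kappa w_j+o(1))\psi(\nn)$, for fixed $\pp$ and $j$, provided $\pp\nmid\nn$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), let $h$ equal $\psi(\nn)\chi_\nn^{-1}$ on $ZK_0(\nn)$ and $0$ elsewhere. This acts as the projection onto the $K_1(\nn)$-fixed vectors. For (ii), replace its factor at $\pp$ by $T^j$. In both cases $\tr(h\mid V)$ is the left-hand side, $\kappa h(1)$ is the stated main term, $|h|=O(\psi(\nn))$, and $\tr(h\mid W)=O(1)$.

Let $\qq^r$ be a prime power of largest norm dividing $\nn$; its norm tends to infinity with $N(\nn)$. The function $h$ is supported in $\Omega(\qq^r)$, for a set $\Omega$ as in Lemma \ref{lem:orbital} that does not depend on $\nn$. So the term $\int h\,d\nu$ in Theorem \ref{thm:trace} is $o(\psi(\nn))$.
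\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Assume in this section that the $k_i$ have the same parity. By Proposition \ref{prop:moments}(i), the ratio $b(\nn)/\psi(\nn)$ is bounded, and our task is to show that it tends to $0$. We first run Serre's argument.

\begin{lem}\label{lem:serre}
Fix $\pp\nmid\ff$. Then $b(\mm)/\psi(\mm)\to0$ as $N(\mm)\to\infty$ through levels prime to $\pp$.
\end{lem}

\begin{proof}
Let $f$ be a newform contributing to $b(\mm)$. By (N3), $a_\pp(f)$ is an algebraic integer of degree at most $A$. By (N2) and \eqref{eq:eigen}, applied to each $f^\sigma$, its conjugates have absolute value at most $(q+1)q^{k_0/2-1}$. So the eigenvalue of $T$ on $f$ lies in a finite set $X$ independent of $\mm$.

By Proposition \ref{prop:moments}, the $j$-th moment of the distribution of the eigenvalues of $T$ on $V^{K_1(\mm)}$ tends to $w_j$. By Kesten's formula \cite{Kes59}, the $w_j$ are the moments of the probability measure
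$$\frac{(q+1)\sqrt{4q-x^2}}{2\pi\bigl((q+1)^2-x^2\bigr)}\,dx,\qquad|x|\leq2\sqrt q.$$
All the distributions are supported in $[-q-1,q+1]$, so they converge weakly to this measure. It has no atoms, so the proportion of eigenvalues in $X$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a finite set $S$ of primes $\pp\nmid\ff$ with residue characteristic greater than $\max(2A+1,4M)$. We divide the representations in \eqref{eq:b} into two classes.

\emph{Representations unramified at some $\pp\in S$.} Write $\nn=\pp^r\mm$ with $\pp\nmid\mm$. By (N1), the representations unramified at $\pp$ contribute exactly $(r+1)b(\mm)$ to $b(\nn)$, and
$$\frac{(r+1)b(\mm)}{\psi(\nn)}=\frac{r+1}{\psi(\pp^r)}\cdot\frac{b(\mm)}{\psi(\mm)}.$$
Both factors are bounded. The first tends to $0$ as $r\to\infty$, and the second tends to $0$ as $N(\mm)\to\infty$ by Lemma \ref{lem:serre}. So the product tends to $0$ as $N(\nn)\to\infty$. Summing over $\pp\in S$, this class contributes $o(\psi(\nn))$.

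\emph{Representations ramified at every $\pp\in S$.} The representation $I=\Ind_{K_0(\nn)}^K\chi_\nn$ has dimension $\psi(\nn)$ and is a tensor product of local factors $I_\pp$. By Frobenius reciprocity, $\Hom_{K_\pp}(I_\pp,\pi_\pp)=\pi_\pp^{K_1(\pp^r)}$ for $\pi\in\Pi$, where $r=\ord_\pp\nn$. Form $\tau$ from $I$ by replacing $I_\pp$ with the representation $\tau_r$ of Proposition \ref{prop:local} at each $\pp\in S$.

Let $\pi\in\Pi_{\leq A}$ be ramified throughout $S$. By (N2), Proposition \ref{prop:local} applies at each $\pp\in S$ to $\pi_\pp\otimes|\det|^{k_0/2}$, which has the same restriction to $K_\pp$ as $\pi_\pp$. Multiplying over all primes gives
$$\dim(\pi^\infty)^{K_1(\nn)}\leq\dim\Hom_K(\tau,\pi^\infty).$$
By Proposition \ref{prop:types}, this class therefore contributes at most
$$\dim\Hom_K(\tau,V)\leq C\dim\tau\leq C\,\psi(\nn)\prod_{\pp\in S}\frac{N(\pp)}{N(\pp)+1}.$$

Adding the two contributions, we obtain
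$$\limsup_{N(\nn)\to\infty}\frac{b(\nn)}{\psi(\nn)}\leq C\prod_{\pp\in S}\frac{N(\pp)}{N(\pp)+1}.$$
The constant $C$ does not depend on $S$, and only finitely many primes are barred from $S$. Since $\sum_\pp N(\pp)^{-1}$ diverges, the right-hand side can be made arbitrarily small.
\end{proof}

\section{Appendix: Weights of Mixed Parity}\label{sec:mixed}

For the remaining weights, the denominator in Theorem \ref{thm:main} is eventually positive by Proposition \ref{prop:moments}(i). We check here that the numerator is zero. Nothing above depends on this section.

\begin{prop}
If the $k_i$ do not all have the same parity, then $\QQ(f)$ has infinite degree for every newform $f$ of weight $k$.
\end{prop}

\begin{proof}
First, $a_\pp(f)\neq0$ for infinitely many primes of degree one. Otherwise, for every quadratic Hecke character $\eta$, the representations $\pi_f$ and $\pi_f\otimes\eta$ would agree outside a set of primes of density zero. Unitary cuspidal representations of $\GL_2$ that agree outside a set of density less than $1/8$ are isomorphic \cite{Ram94}. This is impossible when $\eta$ ramifies at a prime where $\pi_f$ does not.

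Let $\iota_1,\ldots,\iota_n$ be the real embeddings of $F$. For totally positive $\xi\in\oo$ we have
$$a_{\xi\oo}(f)=a(\xi)\prod_i\iota_i(\xi)^{(k_0-k_i)/2},$$
where the $a(\xi)$ are the coefficients of a classical Hilbert modular form and lie in a finitely generated field \cite[\S\S1--2]{Shi78}. Suppose that $\QQ(f)$ is a number field. The algebraic numbers in a finitely generated field form a number field. So there is a number field $E$, containing every $\iota_i(F)$, in which $\prod_i\iota_i(\xi)^{k_0-k_i}$ is a square whenever $a_{\xi\oo}(f)\neq0$.

Choose $h^+$ primes of degree one with $a_\pp(f)\neq0$, in a single narrow class, lying over distinct rational primes unramified in $E$. Their product has a totally positive generator $\xi$, and $a_{\xi\oo}(f)\neq0$ by multiplicativity. Let $\pp$ be one of them. Choose $j$ with $k_0-k_j$ odd, and a prime $\mathfrak P$ of $E$ over $\iota_j(\pp)$. As $F_\pp=\QQ_p$, no other embedding pulls $\mathfrak P$ back to $\pp$. Hence $\prod_i\iota_i(\xi)^{k_0-k_i}$ has odd valuation $k_0-k_j$ at $\mathfrak P$, a contradiction.
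\end{proof}

\end{document}
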